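\documentclass[reqno]{amsart}

\title[A Ramsey theorem for highly connected subgraphs]{A Ramsey theorem for highly connected subgraphs of uncountable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[unicode]{hyperref}

\DeclareMathOperator{\cf}{cf}
\newcommand{\hc}{\to_{hc}}
\newcommand{\conn}[1]{\to_{#1\text{-}c}}
\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\begin{abstract}
We prove in ZFC that whenever the edges of a complete graph on $\aleph_2$ vertices are coloured with countably many colours, there is a monochromatic $\aleph_1$-connected subgraph on $\aleph_2$ vertices. In particular, the relation $\aleph_2\hc(\aleph_1)^2_{\aleph_0}$ of Bergfalk, Hru\v{s}\'ak and Shelah is true outright. It was known under the continuum hypothesis, and Hru\v{s}\'ak, Shelah and Zhang (2023) used large cardinals to show that it is consistent with the negation of that hypothesis. Our theorem extends to all cardinals, in a form that cannot be improved in ZFC.

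The proof is elementary. It decomposes each colour class along small vertex separators, in analogy with the tree-cut decomposition of a graph into its $\omega$-edge blocks, and counts how often a branch of this decomposition can split a fixed set of vertices.
\end{abstract}

\maketitle

\section{Introduction}

How large must a complete graph be before every colouring of its edges with countably many colours produces an uncountable monochromatic clique? By theorems of Sierpi\'nski \cite{sierpinski} and of Erd\H{o}s and Rado \cite{erdosrado}, the answer is $(2^{\aleph_0})^+$, a cardinal on whose position among the alephs ZFC puts no bound. One may hope for a more definite answer if the monochromatic subgraph need not be complete, but merely hard to disconnect.

For an infinite cardinal $\kappa$, a graph is \emph{$\kappa$-connected} if it has at least $\kappa$ vertices and stays connected whenever fewer than $\kappa$ vertices are deleted. Following Bergfalk, Hru\v{s}\'ak and Shelah \cite{bhs}, we write
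\[
\nu\conn{\kappa}(\lambda)^2_\mu
\]
if every colouring of the edges of the complete graph $K_\nu$ with $\mu$ colours has a monochromatic $\kappa$-connected subgraph on $\lambda$ vertices. A $\kappa$-connected graph on exactly $\kappa$ vertices is \emph{highly connected}, and $\nu\hc(\kappa)^2_\mu$ abbreviates $\nu\conn{\kappa}(\kappa)^2_\mu$.

Erd\H{o}s and Kakutani \cite{erdoskakutani} showed that $K_{\aleph_1}$ is a union of countably many forests. So the best one can hope for in our opening question is
\begin{equation}\label{eq_main}\tag{$*$}
\aleph_2\hc(\aleph_1)^2_{\aleph_0}.
\end{equation}
Under the continuum hypothesis (CH), this follows from the Erd\H{o}s--Rado theorem. More generally, it is shown in \cite{bhs} that $\kappa^+\hc(\kappa)^2_\mu$ holds if $\kappa^\mu=\kappa$. Answering a question from that paper, Hru\v{s}\'ak, Shelah and Zhang \cite{hsz} proved that \eqref{eq_main} does not imply CH, provided that suitable large cardinals are consistent. This left open whether \eqref{eq_main} can fail at all. We show that it cannot, and that the monochromatic subgraph can even be taken as large as the whole graph:

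\begin{restatable}{theorem}{ramsey}\label{thm_ramsey}
Let $\kappa<\lambda$ be infinite cardinals, and let $\mu$ be a cardinal with $\mu<\cf(\kappa)$ and $\mu<\cf(\lambda)$. Then
\[
\lambda\conn{\kappa}(\lambda)^2_\mu.
\]
In particular, $\kappa^+\hc(\kappa)^2_\mu$ holds whenever $\mu<\cf(\kappa)$.
\end{restatable}

Thus the least $\nu$ with $\nu\hc(\aleph_1)^2_{\aleph_0}$ is $\aleph_2$, whatever the size of the continuum. Theorem~\ref{thm_ramsey} removes the cardinal arithmetic from the result in \cite{bhs}, and both the forcing and the large cardinals from the result in \cite{hsz}. Together with known colourings, it also determines for which infinite $\mu$ and $\kappa<\lambda$ the relation $\lambda\conn{\kappa}(\lambda)^2_\mu$ holds, apart from one case in which the relation consistently fails; see \S\ref{subsec_sharp}.

Only a bipartite part of the colouring is needed. Theorem~\ref{thm_ramsey} will be a quick consequence of the following statement.

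\begin{restatable}{theorem}{bipartite}\label{thm_bip}
Let $\kappa<\lambda$ be infinite cardinals, and let $\mu$ be a cardinal with $\mu<\cf(\kappa)$ and $\mu<\cf(\lambda)$. Then every colouring of the edges of the complete bipartite graph $K_{\kappa^+,\lambda}$ with $\mu$ colours has a monochromatic $\kappa$-connected subgraph on $\lambda$ vertices.
\end{restatable}

Our strategy shares the general idea of decomposing along small cuts with Pitz's work on edge-end spaces \cite{pitz}. There, a graph is split along finite edge cuts into a tree of $\omega$-edge blocks, a decomposition first obtained by Kurkofka \cite{kurkofka}, and each edge-end is located in the tree by letting it choose a side of every cut. In Section~\ref{sec_decomp} we do something similar with separators of fewer than $\kappa$ vertices. The blocks become $\kappa$-connected subgraphs, and the role of the ends is taken by the vertices with $\kappa$ neighbours in a fixed set $A$ of size $\kappa$. Since the sides of a separation may have new small separators, the splitting has to be repeated transfinitely. Repeated splitting is a classical way to find highly connected subgraphs, used by Mader \cite{mader} for finite graphs and by Thomassen \cite{thomassen} for infinite edge-connectivity. What we add is a labelling of the separations by pairs from $A$ in which no label occurs twice on a branch.

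In Section~\ref{sec_ramsey} we apply the pigeonhole principle to these labels, much as it is applied to attachment sets in the proof of Halin's theorem on subdivisions of complete bipartite graphs in \cite{pitz}. If Theorem~\ref{thm_bip} failed, this would give a set $X$ of size $\kappa$ such that, at almost every vertex $y$, each colour that is frequent between $y$ and $A$ is rare between $y$ and $X$. Iterating, we run out of colours.

The argument gives no control over the lengths of the paths that witness high connectivity. So we ask:

\begin{problem}
Does ZFC prove that every colouring of the edges of $K_{\aleph_2}$ with countably many colours has an uncountable monochromatic subgraph in which, for some $n\in\mathbb N$, any two vertices are joined by uncountably many internally disjoint paths of length at most $n$?
\end{problem}

\section{Small separators and $\kappa$-connected subgraphs}\label{sec_decomp}

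We work in ZFC and use the graph-theoretic terms of \cite{diestel}. All graphs are simple. Throughout this section, $\kappa$ is an infinite cardinal, which may be singular. A set $U$ of vertices of a graph $G$ is \emph{$\kappa$-connected} if the induced subgraph $G[U]$ is.

\subsection{Highly connected subgraphs of $\kappa$-connected graphs}

To pass from $\kappa$-connected to highly connected graphs, we use a standard closure argument.

\begin{lemma}\label{lem_shrink}
Every $\kappa$-connected graph $H$ has a $\kappa$-connected subgraph on exactly $\kappa$ vertices.
\end{lemma}

\begin{proof}
We first check that any two vertices $u\neq v$ are joined by $\kappa$ internally disjoint paths. Take a maximal family of internally disjoint $u$--$v$ paths of length at least~$2$, and suppose that it has fewer than $\kappa$ members. Then the set $S$ of their inner vertices has size less than $\kappa$. As $H-S-v$ is infinite and connected, $u$ has a neighbour $w\notin S\cup\{v\}$. As $H-S-u$ is connected, it contains a $w$--$v$ path. Adding the edge $uw$ to this path contradicts maximality.

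Now let $W_0$ be any set of $\kappa$ vertices of $H$. Obtain $W_{n+1}$ from $W_n$ by adding, for every two vertices of $W_n$, the vertices of $\kappa$ internally disjoint paths between them. Then $W=\bigcup_{n\in\mathbb N}W_n$ has size $\kappa$. Any two vertices of $W$ are joined by $\kappa$ internally disjoint paths in $H[W]$, so $H[W]$ is $\kappa$-connected.
\end{proof}

\subsection{Following a vertex through the decomposition}\label{subsec_descent}

Fix a graph $G$ with vertex set $V$, and a set $A\subseteq V$ with $|A|\le\kappa$.

Call a set $U\subseteq V$ \emph{final} if $|U|<\kappa$ or $U$ is $\kappa$-connected. If $U$ is not final, then $G[U]$ can be disconnected by deleting fewer than $\kappa$ vertices. So for every such $U$ we may fix two proper subsets $U^0$ and $U^1$ of $U$, its \emph{sides}, such that
\begin{itemize}
\item $U^0\cup U^1=U$,
\item the \emph{separator} $S_U:=U^0\cap U^1$ has size less than $\kappa$, and
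\item $G$ has no edge between $U^0\setminus U^1$ and $U^1\setminus U^0$.
\end{itemize}

There are two kinds of non-final sets. We call $U$ \emph{splitting} if $A$ meets both $U^0\setminus U^1$ and $U^1\setminus U^0$. In this case we fix one vertex of $A$ in each of these two sets, and call the resulting pair $p_U\subseteq A$ the \emph{label} of $U$. So $p_U$ is contained in $U$ but in neither of its sides. Otherwise we call $U$ \emph{neutral}, and we number its sides so that $A\cap U\subseteq U^0$.

Starting from $V$, passing to sides at successor steps and taking intersections at limit steps, we obtain a well-founded tree of vertex sets. We shall only need the paths in this tree that are traced out by single vertices.

The \emph{descent} of a vertex $x$ is the following transfinite sequence of sets $U_\alpha(x)$, all of which contain $x$. Let $U_0(x)=V$. If $\alpha$ is a limit ordinal and all earlier terms are defined, let $U_\alpha(x)$ be their intersection. Given $U=U_\alpha(x)$, we stop if
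\begin{enumerate}[label=(\alph*)]
\item\label{stop_final} $U$ is final, or
\item\label{stop_neutral} $U$ is neutral and $x\notin U^0$, or
\item\label{stop_split} $U$ is splitting and $x\in S_U$.
\end{enumerate}
If we do not stop and $U$ is neutral, let $U_{\alpha+1}(x)=U^0$. If we do not stop and $U$ is splitting, let $U_{\alpha+1}(x)$ be the unique side of $U$ containing $x$. The sequence is strictly decreasing, so it stops at some ordinal $\alpha(x)$. We write $U(x):=U_{\alpha(x)}(x)$ for its last term.

A descent may be very long, but few of its terms are splitting:

\begin{lemma}\label{lem_labels}
Distinct splitting terms of a descent have distinct labels. In particular, every descent has at most $\kappa$ splitting terms.
\end{lemma}

\begin{proof}
Let $U=U_\alpha(x)$ and $U'=U_\beta(x)$ be splitting, with $\alpha<\beta$. Then $p_{U'}\subseteq U'\subseteq U_{\alpha+1}(x)$. Since $U_{\alpha+1}(x)$ is a side of $U$, it does not contain both vertices of $p_U$. Hence $p_U\neq p_{U'}$. The second assertion follows because $A$ has at most $\kappa$ two-element subsets.
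\end{proof}

Next, we define the \emph{exceptional set} $D(x)$ of a vertex $x$. It is the union of the separators $S_U$ of all splitting terms $U$ of the descent of $x$, together with
\begin{itemize}
\item the set $U(x)$, if the descent stops by rule \ref{stop_final};
\item the separator $S_{U(x)}$, if the descent stops by rule \ref{stop_neutral}.
\end{itemize}
By Lemma~\ref{lem_labels}, the set $D(x)$ is the union of a set of size at most $\kappa$ and at most one $\kappa$-connected set.

\begin{lemma}\label{lem_follow}
Let $y$ be a vertex with $\kappa$ neighbours in $A$, and let $x$ be a neighbour of $y$ with $y\notin D(x)$. Then the descent of $x$ is an initial segment of the descent of $y$, and it stops by rule \ref{stop_split}.
\end{lemma}

\begin{proof}
Let $B$ be the set of neighbours of $y$ in $A$. We begin with an observation:
\begin{equation}\label{eq_neutral}\tag{$\dagger$}
\text{if $U$ is neutral and $B\cup\{y\}\subseteq U$, then $B\cup\{y\}\subseteq U^0$.}
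\end{equation}
Indeed, $B\subseteq A\cap U\subseteq U^0$. Since $|B|=\kappa>|S_U|$, the vertex $y$ has a neighbour in $U^0\setminus U^1$. So $y\notin U^1\setminus U^0$, which proves \eqref{eq_neutral}.

We now show by induction on $\alpha\le\alpha(x)$ that $U_\alpha(y)$ is defined, equals $U_\alpha(x)$, and includes $B$. This is clear for $\alpha=0$, and it passes to limits. Suppose that it holds for some $\alpha<\alpha(x)$, and let $U=U_\alpha(x)=U_\alpha(y)$. Then $B\cup\{x,y\}\subseteq U$, and $U$ is not final.

If $U$ is neutral, then $U_{\alpha+1}(x)=U^0$. By \eqref{eq_neutral}, the descent of $y$ also continues with $U^0$, and $B\subseteq U^0$.

If $U$ is splitting, then $x\notin S_U$ because the descent of $x$ does not stop at $U$, and $y\notin S_U$ because $S_U\subseteq D(x)$. Thus $y$ lies in just one side $U^j$ of $U$, and this side contains all the neighbours of $y$ in $U$. In particular $B\cup\{x\}\subseteq U^j$, and both descents continue with $U^j$. This completes the induction.

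It remains to examine the last term $U=U(x)$, which by the above includes $B\cup\{y\}$. Rule~\ref{stop_final} would give $y\in U\subseteq D(x)$. Under rule~\ref{stop_neutral} we have $x\in U^1\setminus U^0$, so its neighbour $y$ lies in $U^1$. As $y\in U^0$ by \eqref{eq_neutral}, this would give $y\in S_U\subseteq D(x)$. Since $y\notin D(x)$, only rule~\ref{stop_split} is left.
\end{proof}

\subsection{A labelling theorem}

The following theorem records everything that we shall use about the decomposition.

\begin{thm}\label{thm_labelling}
Let $G$ be a graph, and let $A$ be a set of at most $\kappa$ vertices of $G$. Then one can assign to every vertex $x$ of $G$
\begin{itemize}
\item a set $p(x)\subseteq A$ with at most two elements,
\item a set $S(x)$ of fewer than $\kappa$ vertices, and
\item a set $D(x)$ of vertices that is the union of a set of size at most $\kappa$ and at most one $\kappa$-connected set,
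\end{itemize}
such that the following holds for every vertex $y$ with $\kappa$ neighbours in $A$: if $x$ and $x'$ are neighbours of $y$ with $y\notin D(x)\cup D(x')$ and $p(x)=p(x')$, then $x'\in S(x)$.
\end{thm}

\begin{proof}
Let $D(x)$ be the exceptional set from \S\ref{subsec_descent}. If the descent of $x$ stops by rule~\ref{stop_split}, let $p(x)=p_{U(x)}$ and $S(x)=S_{U(x)}$; note that then $x\in S(x)$. Otherwise let $p(x)=S(x)=\emptyset$.

Let $y$, $x$ and $x'$ be as in the statement. By Lemma~\ref{lem_follow}, the descents of $x$ and $x'$ both stop by rule~\ref{stop_split}, and both $U(x)$ and $U(x')$ are splitting terms of the descent of $y$. They have the same label, so they are equal by Lemma~\ref{lem_labels}. Hence $x'\in S(x')=S(x)$.
\end{proof}

\section{Ramsey results for $\kappa$-connected subgraphs}\label{sec_ramsey}

\subsection{Colourings of complete bipartite graphs}

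The next lemma serves only to accommodate singular values of $\lambda$.

\begin{lemma}\label{lem_small}
Let $\kappa<\lambda$ be infinite cardinals, and let $(F_\xi\colon\xi<\kappa^+)$ be a family of sets of size less than $\lambda$. Then there is a set $I\subseteq\kappa^+$ of size $\kappa$ such that $\bigcup_{\xi\in I}F_\xi$ has size less than $\lambda$.
\end{lemma}

\begin{proof}
If $\cf(\lambda)>\kappa$, then any $I$ of size $\kappa$ will do. Otherwise $\lambda$ is the supremum of at most $\kappa$ smaller cardinals. One of them, $\lambda_0$ say, satisfies $|F_\xi|\le\lambda_0$ for $\kappa^+$ many $\xi$. The union of any $\kappa$ of these sets has size at most $\kappa\cdot\lambda_0<\lambda$.
\end{proof}

We are ready for the main proof.

\bipartite*

\begin{proof}
Let $Z$ and $Y$ be the two vertex classes, with $|Z|=\kappa^+$ and $|Y|=\lambda$. For each colour $i<\mu$, let $G_i$ be the graph on $Z\cup Y$ formed by the edges of colour $i$. We refer to neighbours in $G_i$ as \emph{$i$-neighbours}. Suppose that the theorem fails for this colouring. Since $|Z\cup Y|=\lambda$, every $\kappa$-connected set in any $G_i$ then has size less than~$\lambda$.

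\begin{clm}\label{clm_step}
For every $A\subseteq Z$ with $|A|\le\kappa$ there are a set $X\subseteq Z$ of size $\kappa$ and a set $F$ of size less than $\lambda$ with the following property: for all $y\in Y\setminus F$ and $i<\mu$, if $y$ has $\kappa$ many $i$-neighbours in $A$, then it has fewer than $\kappa$ many $i$-neighbours in~$X$.
\end{clm}

To prove the claim, apply Theorem~\ref{thm_labelling} to $A$ in each of the graphs $G_i$, obtaining sets $p_i(x)$, $S_i(x)$ and $D_i(x)$. By our assumption, every $D_i(x)$ has size less than~$\lambda$. As $\mu<\cf(\lambda)$, so does
\[
D(x):=\bigcup_{i<\mu}D_i(x).
\]

We choose $X$ in three steps. First we bound the labels. Write $A$ as the union of an increasing sequence $(A_\gamma\colon\gamma<\cf(\kappa))$ of sets of size less than $\kappa$, with repetitions allowed. For each $x\in Z$, the set $\bigcup_{i<\mu}p_i(x)$ has size less than $\cf(\kappa)$, and is therefore included in some $A_\gamma$. Since $|Z|=\kappa^+$, there are a single $\gamma$ and a set $Z'\subseteq Z$ of size $\kappa^+$ such that
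\[
p_i(x)\subseteq A_\gamma\quad\text{for all $x\in Z'$ and $i<\mu$.}
\]

Next we choose, recursively, distinct vertices $x_\eta\in Z'$ for $\eta<\kappa^+$ such that
\begin{equation}\label{eq_thin}\tag{$\ddagger$}
x_\eta\notin S_i(x_\zeta)\quad\text{for all $\zeta<\eta$ and $i<\mu$.}
\end{equation}
This is possible because at most $\kappa$ vertices are ruled out at each step.

Finally, Lemma~\ref{lem_small} yields a set $X\subseteq\{x_\eta\colon\eta<\kappa^+\}$ of size $\kappa$ for which $F:=\bigcup_{x\in X}D(x)$ has size less than $\lambda$.

Now suppose that $y\in Y\setminus F$ has $\kappa$ many $i$-neighbours in $A$. If $x_\zeta$ and $x_\eta$, with $\zeta<\eta$, are two $i$-neighbours of $y$ in $X$, then $p_i(x_\zeta)\neq p_i(x_\eta)$: otherwise Theorem~\ref{thm_labelling} would give $x_\eta\in S_i(x_\zeta)$, contrary to \eqref{eq_thin}. So $p_i$ maps the $i$-neighbours of $y$ in $X$ injectively to subsets of $A_\gamma$ with at most two elements. There are fewer than $\kappa$ such subsets, and the claim follows.

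\medskip
We now define sets $X_\xi$ and $F_\xi$ for all $\xi<\kappa^+$ by recursion: they are the sets that Claim~\ref{clm_step} provides for $A=\bigcup_{\zeta<\xi}X_\zeta$, which has size at most $\kappa$. By Lemma~\ref{lem_small}, there is a set $I\subseteq\kappa^+$ of size $\kappa$ such that $\bigcup_{\xi\in I}F_\xi$ has size less than $\lambda$. Pick a vertex $y\in Y$ outside this union.

Since $|X_\xi|=\kappa$ and $\mu<\cf(\kappa)$, there is for every $\xi\in I$ a colour $i(\xi)$ such that $y$ has $\kappa$ many $i(\xi)$-neighbours in $X_\xi$. Consider $\zeta<\xi$ in $I$. The set $A$ used at step $\xi$ includes $X_\zeta$, so $y$ has $\kappa$ many $i(\zeta)$-neighbours in it. As $y\notin F_\xi$, it has fewer than $\kappa$ many $i(\zeta)$-neighbours in $X_\xi$, and hence $i(\zeta)\neq i(\xi)$. We have found $\kappa$ distinct colours, which contradicts $\mu<\kappa$.
\end{proof}

\subsection{Colourings of complete graphs}

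Our first theorem follows at once.

\ramsey*

\begin{proof}
As $\kappa^+\le\lambda$, the graph $K_\lambda$ contains a copy of $K_{\kappa^+,\lambda}$, so the first assertion follows from Theorem~\ref{thm_bip}. For the second, apply the first with $\lambda=\kappa^+$, and then apply Lemma~\ref{lem_shrink} to the monochromatic subgraph obtained.
\end{proof}

\subsection{Sharpness}\label{subsec_sharp}

Four known colourings mark the limits of Theorem~\ref{thm_ramsey}. The first is trivial, the second is that of Erd\H{o}s and Kakutani \cite{erdoskakutani}, and the third is the variant of Sierpi\'nski's colouring from \cite{bhs}. The fourth uses Jensen's principle $\square_\kappa$; the use of square principles in this context is due to Lambie-Hanson \cite{lambiehanson}. We include the short proofs.

\begin{prop}\label{prop_negative}
Let $\lambda$ and $\mu$ be infinite cardinals. The edges of $K_\lambda$ can be coloured with $\mu$ colours so that there is
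\begin{enumerate}
\item no monochromatic connected subgraph on $\lambda$ vertices, if $\cf(\lambda)\le\mu$;
\item no monochromatic cycle, if $\lambda=\mu^+$;
\item no monochromatic $\lambda$-connected subgraph, if $\lambda\le2^\mu$;
\item no monochromatic $\kappa$-connected subgraph, if $\lambda=\kappa^+$ for a singular cardinal $\kappa$ such that $\cf(\kappa)\le\mu$ and $\square_\kappa$ holds.
\end{enumerate}
\end{prop}

\begin{proof}
We take $\lambda$ itself as the vertex set.

(1) Write $\lambda$ as an increasing union of $\cf(\lambda)$ sets of size less than $\lambda$, and colour each edge by the first of these sets that contains both its ends.

(2) For each $\beta<\lambda$ fix an injection $f_\beta\colon\beta\to\mu$, and give the edge $\alpha\beta$ with $\alpha<\beta$ the colour $f_\beta(\alpha)$. The two edges at the largest vertex of any cycle then have different colours.

(3) Fix distinct functions $f_\alpha\colon\mu\to\{0,1\}$ for $\alpha<\lambda$. Give the edge $\alpha\beta$ with $\alpha<\beta$ the colour $(\delta,f_\alpha(\delta))$, where $\delta$ is least with $f_\alpha(\delta)\neq f_\beta(\delta)$. Then $\beta$ is not the smaller end of any edge of this colour, so it has fewer than $\lambda$ neighbours in this colour. But all degrees in a $\lambda$-connected graph are at least $\lambda$.

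(4) By \cite[\S7.3]{todorcevic}, the principle $\square_\kappa$ yields a function $\varrho\colon[\kappa^+]^2\to\kappa$ such that
\[
\varrho(\alpha,\gamma)\le\max\{\varrho(\alpha,\beta),\varrho(\beta,\gamma)\}
\quad\text{and}\quad
\varrho(\alpha,\beta)\le\max\{\varrho(\alpha,\gamma),\varrho(\beta,\gamma)\}
\]
for all $\alpha<\beta<\gamma<\kappa^+$, and such that $|\{\alpha<\beta\colon\varrho(\alpha,\beta)\le\nu\}|\le\nu$ for all $\beta<\kappa^+$ and all infinite cardinals $\nu<\kappa$. Fix a cofinal set of $\cf(\kappa)$ infinite cardinals below $\kappa$, and colour each edge $\alpha\beta$ with the least of them that is at least $\varrho(\alpha,\beta)$.

Suppose that $H$ is a $\kappa$-connected subgraph of colour $\nu$. Write $\alpha\prec\beta$ if $\alpha<\beta$ and $\varrho(\alpha,\beta)\le\nu$. By the two inequalities, $\prec$ is a tree order, and the ends of every edge of $H$ are comparable in it. Let $\beta$ be a vertex of $H$, let $P=\{\alpha\colon\alpha\prec\beta\}$, and let $C=\{\gamma\colon\beta\preceq\gamma\}$. Every edge of $H$ with just one end in $C$ has its other end in $P$. As $|P|\le\nu<\kappa$, the graph $H-P$ is connected, so $V(H)\subseteq C\cup P$. Thus every vertex of $H$ has at most $\nu$ smaller vertices in $H$, which gives the contradiction $|V(H)|\le\nu^+<\kappa$.
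\end{proof}

By (3), the hypothesis $\kappa<\lambda$ in Theorem~\ref{thm_ramsey} cannot be weakened to $\kappa\le\lambda$. For instance, $\aleph_2\hc(\aleph_2)^2_{\aleph_0}$ fails whenever CH does. For $\kappa<\lambda$ we obtain the following classification.

\begin{cor}
Let $\mu$ and $\kappa<\lambda$ be infinite cardinals. If $\lambda=\kappa^+$ and $\cf(\kappa)\le\mu<\kappa$, then $\lambda\conn{\kappa}(\lambda)^2_\mu$ fails under $\square_\kappa$. In all other cases,
\[
\lambda\conn{\kappa}(\lambda)^2_\mu
\quad\text{if and only if}\quad
\cf(\lambda)>\mu\text{ and }\lambda>\mu^+.
\]
\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{prop_negative}(4), and the two conditions in the second are necessary by (1) and (2). Conversely, assume that they hold. If $\kappa\le\mu$, apply Theorem~\ref{thm_ramsey} with $\mu^+$ in place of $\kappa$. If $\mu<\cf(\kappa)$, apply it as stated. If $\cf(\kappa)\le\mu<\kappa$, then $\lambda>\kappa^+$ by assumption, and we apply it with $\kappa^+$ in place of $\kappa$.
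\end{proof}

Lastly, ZFC does not allow us to replace $K_{\kappa^+,\lambda}$ by $K_{\kappa,\lambda}$ in Theorem~\ref{thm_bip}. Recall that a \emph{Kurepa tree} is a tree of height $\omega_1$ with countable levels and at least $\aleph_2$ branches meeting every level.

\begin{prop}
If there is a Kurepa tree, then the edges of $K_{\aleph_1,\aleph_2}$ can be coloured with countably many colours so that no monochromatic subgraph is $\aleph_1$-connected.
\end{prop}

\begin{proof}
Let the vertex classes be $\omega_1$ and a set of $\aleph_2$ branches meeting every level. Number the nodes of each level injectively by natural numbers, and colour the edge between $\alpha<\omega_1$ and a branch $b$ with the number of the node of $b$ at level $\alpha$.

A monochromatic $\aleph_1$-connected subgraph $H$ would contain two branches $b\neq b'$. Choose a level $\beta$ at which they differ, and delete from $H$ the countably many ordinals below $\beta$. Any two branches with a common neighbour $\alpha\ge\beta$ in $H$ agree at level $\alpha$, and hence at level $\beta$. So $b$ and $b'$ lie in different components of what remains of $H$, a contradiction.
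\end{proof}

We do not know whether Kurepa trees are the only obstruction.

\begin{problem}
Suppose that there is no Kurepa tree. Must every colouring of the edges of $K_{\aleph_1,\aleph_2}$ with countably many colours have a monochromatic $\aleph_1$-connected subgraph?
\end{problem}

\end{document}
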